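\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{{\rm N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\re}{\operatorname{re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Non-abelian Selberg Integrals over Local Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Selberg's integral \cite{Sel} owes much of its importance to the Jack polynomials $P_\lambda$, which can be inserted in it without destroying the product formula. The basic example is Kadell's integral \cite{K2}. If $P_\lambda$ has parameter $1/c$ and $s_j=a+\lambda_j+(n-j)c$, then
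\begin{multline}\label{classical}
\frac1{n!}\int_{[0,1]^n}\frac{P_\lambda(t)}{P_\lambda(1,\dots,1)}\prod_{i}t_i^{a-1}(1-t_i)^{b-1}\prod_{i<j}|t_i-t_j|^{2c}\,dt\\
=\prod_{j=1}^n\frac{\Gamma(jc)\,\Gamma(b+(j-1)c)}{\Gamma(c)}\cdot\frac{\Gamma(s_j)}{\Gamma(s_j+b+(n-1)c)} .
\end{multline}
Selberg's formula is the case $\lambda=0$; see \cite{FW} for a survey. There are also evaluations with two Jack polynomials: the Hua--Kadell integral \cite{K1}, the integral of Alba, Fateev, Litvinov and Tarnopolsky behind the AGT relation \cite{AFLT}, and their relatives for $\mathfrak{sl}_3$ and $\mathfrak{sl}_r$ \cite{W,ARW}. The case $\lambda=0$ has been carried over to finite fields \cite{An,Ev}, to the complex field \cite{Ao,Ne}, and, by Fu and Zhu \cite{FZ}, to all local fields of characteristic zero.

In this paper we construct the Jack functions that belong to the Fu--Zhu weight, over every local field, and we evaluate the Selberg integrals containing one or two of them. The vector $(s_1,\dots,s_n)$ is replaced by a representation of $\GL_n(F)$, which may be supercuspidal. Euler's gamma function is replaced by the Godement--Jacquet and Rankin--Selberg gamma factors. We now fix notation.

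Let $F$ be a local field of any characteristic, with a non-trivial additive character $\psi$ and the corresponding self-dual measure. Let $\nu=|\cdot|$ be the normalized absolute value, and define the real part of a quasi-character by $|\chi|=\nu^{\re\chi}$. A \emph{representation} of $\GL_n(F)$ will mean the space of smooth vectors of $\pi=\pi_1\otimes\nu^a(\det)$, with $\pi_1$ irreducible and tempered and $a$ real. We put $\re\pi=a$. We write $\tilde\pi$ for the contragredient, $\omega_\pi$ for the central character and $\pi\chi$ for the twist by $\chi(\det)$. For representations $\pi$ of $\GL_n(F)$ and $\sigma$ of $\GL_m(F)$ put
\begin{equation}
\Gamma(\pi\times\sigma)=\frac{L(0,\pi\times\sigma)}{\varepsilon(0,\pi\times\sigma,\psi^{-1})\,L(1,\tilde\pi\times\tilde\sigma)},\qquad \Gamma(\pi)=\Gamma(\pi\times1).
\end{equation}
For $n=1$, $\Gamma(\chi)=\int\psi(t)\chi(t)|t|^{-1}dt$ is the gamma function of \cite{GGPS}.

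Let $M_n\cong F^n$ be the space of monic polynomials $f=X^n+b_{n-1}X^{n-1}+\dots+b_0$, with the product measure $df$, and let $M_n^*$ be the subset where $b_0\ne0$. If $f$ has roots $t_i$, put $\N f=\prod t_i$, $\Delta(f)=\prod_{i<j}(t_i-t_j)^2$ and $R(f,q)=\prod q(t_i)$. Fix a quasi-character $\gamma$ with $0<\re\gamma<1$. For separable $f$ with irreducible factors $h_i$, the weight of Fu and Zhu is
\begin{equation}
w_\gamma(f)=\gamma\nu^{-\frac12}(\Delta(f))\prod_i\frac{\Gamma_{h_i}(\gamma)}{\Gamma(\gamma)^{\deg h_i}} .
\end{equation}
Here $\Gamma_h(\gamma)$ is the gamma function of the field $F[X]/(h)$, formed with $\gamma\circ{\rm norm}$ and $\psi\circ{\rm trace}$. We put
\[
d^*f=\frac{df}{|f(0)|},\qquad d_\gamma f=w_\gamma(f)\,d^*f,\qquad c_n=\prod_{j=1}^n\frac{\Gamma(\gamma^j)}{\Gamma(\gamma)} .
\]

Let $G=\GL_n(F)$, with the Haar measure $dg=|\det g|^{-n}\prod dg_{ij}$. Let $N$ be the upper unitriangular group, with the product measure. Let $P$ be the mirabolic group of matrices $p=\left(\begin{smallmatrix}A&b\\0&1\end{smallmatrix}\right)$, with the right Haar measure $dp=dA\,db$, where $dA$ is the Haar measure of $\GL_{n-1}(F)$. For $x,y$ in the Whittaker models $\W(\pi,\psi)$, $\W(\tilde\pi,\psi^{-1})$, the pairing $\la x,y\ra=\int_{N\backslash P}x(p)y(p)\,dp$ is $G$-invariant. Let $C_f$ be the companion matrix with first row $(-b_{n-1},\dots,-b_0)$ and ones on the subdiagonal. We define the \emph{Jack function} of $\pi$ by
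\begin{equation}\label{defJ}
J_\pi(f)=\omega_\pi(-1)^{n-1}\,\frac{\Gamma(\gamma)\Gamma(\gamma^2)\cdots\Gamma(\gamma^n)}{\Gamma(\pi\times\tilde\pi\gamma)\,|f(0)|^{\frac{n-1}2}}\cdot
\frac{\int_P\la\pi(p^{-1}C_fp)x,y\ra\,\gamma^{-1}(\det p)\,dp}{\int_{N\backslash P}x(p)y(p)\,\gamma^{-1}(\det p)\,dp},
\end{equation}
for any $x,y$ that make the last denominator non-zero. For $n=1$ this is $J_\chi(X-t)=\chi(t)$. The first theorem justifies the name. Its last two parts correspond to the evaluation formula and the norm formula for Jack polynomials.

\begin{theorem}\label{thmJ}
{\rm(1)} For almost all $f$, the integrals in \eqref{defJ} converge absolutely and $J_\pi(f)$ does not depend on $x,y$. Moreover $J_{\pi\alpha}(f)=\alpha(\N f)J_\pi(f)$.

{\rm(2)} If $n^2\re\gamma<1$, then $J_\pi$ agrees almost everywhere with a continuous function on $M_n^*$, whose value at $(X-1)^n$ is $1$.

{\rm(3)} For $\varphi\in C_c^\infty(M_n^*)$ put $\varphi^\sharp(\pi)=\int\varphi J_{\tilde\pi}\,d_\gamma f$. If $d\pi$ is the Plancherel measure of $G$, then for almost all $f$
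\[
\int\varphi^\sharp(\pi)\,J_\pi(f)\,\omega_\pi(-1)^{n-1}\Gamma(\pi\times\tilde\pi\gamma)\,d\pi=c_n^2\,\Gamma(\gamma)^n\,\varphi(f).
\]
\end{theorem}

Our main results are the next two theorems. The first is the analog of \eqref{classical}.

\begin{theorem}\label{thmK}
Let $\pi$ be a representation of $\GL_n(F)$ and $\beta$ a quasi-character with $\re\pi>0$, $\re\beta>0$ and $\re(\pi\beta\gamma^{n-1})<1$. Then, with absolute convergence,
\begin{equation}\label{kadell}
\int_{M_n}J_\pi(f)\,\beta\nu^{-1}(f(1))\,d_\gamma f=c_n\prod_{j=0}^{n-1}\Gamma(\beta\gamma^j)\cdot\frac{\Gamma(\pi)}{\Gamma(\pi\beta\gamma^{n-1})} .
\end{equation}
\end{theorem}

\begin{theorem}\label{thmM}
Let $\pi,\sigma$ be representations of $\GL_n(F)$, $\GL_m(F)$ with $1\le m\le n$, and let $\beta\beta'=\gamma\nu$. Assume
\begin{equation}\label{region}
\begin{gathered}
\re\pi,\ \re\sigma,\ \re\beta>0,\qquad \re\gamma<\re\pi+\re\sigma<1,\\
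\re(\pi\beta\gamma^{n-m-1})<1,\qquad \re(\sigma\beta'\gamma^{m-n-1})<1 .
\end{gathered}
\end{equation}
Then, with absolute convergence,
\begin{multline}\label{main}
\int_{M_n}\int_{M_m}J_\pi(f)J_\sigma(q)\,\beta\nu^{-1}(f(1))\,\beta'\nu^{-1}(q(1))\,\gamma^{-1}(R(f,q))\,d_\gamma q\,d_\gamma f\\
=c_nc_m\,\Lambda_{n,m}(\beta)\,\frac{\Gamma(\pi)}{\Gamma(\pi\beta\gamma^{n-m-1})}\,\frac{\Gamma(\sigma)}{\Gamma(\sigma\beta'\gamma^{m-n-1})}\,\frac{\Gamma(\pi\times\sigma\gamma^{-1})}{\Gamma(\pi\times\sigma)},
\end{multline}
where $\Lambda_{n,m}(\beta)=\prod_{j=0}^{n-m-1}\Gamma(\beta\gamma^j)\prod_{j=n-m}^{n-1}\beta\gamma^j(-1)$.
\end{theorem}

The region \eqref{region} is non-empty whenever $(n-m-1)\re\gamma<1$. As a consequence we get the Hua--Kadell integral over $F$.

\begin{cor}\label{corHK}
If $\pi,\sigma$ are representations of $\GL_n(F)$ with $0<\re\pi+\re\sigma<1-\re\gamma$, then, with absolute convergence,
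\begin{equation}\label{HK}
\int_{M_n}J_\pi(f)J_\sigma(f)\,\gamma\nu^{-1}(f(1))\,d_\gamma f=c_n^2\,\Gamma(\gamma)^n\,\frac{\Gamma(\pi\times\sigma)}{\Gamma(\pi\times\sigma\gamma)} .
\end{equation}
\end{cor}

If the non-abelian gamma factors are replaced by products of abelian ones, \eqref{main} has the shape of Warnaar's $\mathfrak{sl}_3$ Selberg integral \cite{W}, with two Jack polynomials inserted as in \cite{ARW}. Under the local Langlands correspondence these factors are attached to two Weil--Deligne representations and their tensor product, and in general they do not split. We know of no earlier Selberg integral over a non-Archimedean field with Jack-type insertions, even for principal series. The integrand of \cite{FZ} belongs to a non-tempered principal series, and we recover that formula at the end of Section~\ref{s4}.

The definition \eqref{defJ} is modelled on the construction of Macdonald polynomials as traces of intertwiners by Etingof and Kirillov \cite{EK}. Up to normalization, $J_\pi(f)$ is the distributional trace of $\pi(C_f)$ composed with multiplication by $\gamma\nu^{-1}(\det)$ in the Kirillov model. It thus deforms the character of $\pi$, as $P_\lambda$ deforms the Schur function. Orbital integrals of the same kind occur in the Jacquet--Zagier trace formula \cite{JZ,Y,Ch}.

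Fu and Zhu use Anderson's recursion \cite{An2}. Combined with the branching integral of Okounkov and Olshanski \cite{OO}, that recursion also handles Jack polynomials \cite{AFLT}. It cannot reach a supercuspidal representation, and we use it only to prove convergence and to reduce to $m=n$. In that case we lift the integral to the group and apply twice a beta integral for bilinear forms on $\pi\times\sigma$, which is the main new tool.

Section~\ref{s2} contains the beta integrals. Section~\ref{s3} constructs the Jack functions and proves their integral equations. Section~\ref{s4} proves the theorems and treats two special cases.

\section{Non-abelian Beta Integrals}\label{s2}

In this section all representations are tempered and are realized in a Whittaker model for $\psi$ or $\psi^{-1}$, with the action written $gx$. Two vectors are \emph{opposite} if one belongs to a $\psi$-model and the other to a $\psi^{-1}$-model. We abbreviate
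\[
\chi(g)=\chi(\det g),\qquad \chi^*=\chi^{-1}\nu,\qquad \epsilon_n=(-1)^{n(n-1)/2}.
\]
Let $V$ be the space of row vectors $v$, and $V'$ that of column vectors $u$. Let $K$ be the standard maximal compact subgroup and $e=(0,\dots,0,1)$. For $v\neq0$ choose $g_v\in F^*K$ with $eg_v=v$. Then
\begin{equation}\label{meas}
\int_G\varphi(g)\,\nu(g)\,dg=\int_V\int_P\varphi(pg_v)\,dp\,dv .
\end{equation}
Put $\tilde x(g)=x(w_0\,{}^tg^{-1})$, where $w_0$ is the antidiagonal permutation matrix. For opposite $x\in\pi$, $y\in\sigma$ and $\re\chi>0$ define
\[
B^\chi_v(x,y)=\int_{N\backslash P}x(pg_v)\,y(pg_v)\,\chi\nu^{-1}(pg_v)\,dp,\qquad D_u^\chi(x,y)=B^\chi_{{}^tu}(\tilde x,\tilde y).
\]
These forms are symmetric in $x,y$, and
\begin{equation}\label{equiv}
B^\chi_v(gx,gy)=\chi^*(g)B^\chi_{vg}(x,y),\qquad D^\chi_{gu}(gx,gy)=\chi\nu^{-1}(g)D^\chi_u(x,y).
\end{equation}
By homogeneity they are locally integrable on $V$ and $V'$. A hat denotes the Fourier transform with kernel $\psi(vu)$ on vectors and $\psi(\tr YY')$ on matrices. We use the following known results.

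\smallskip
(F1) (\cite{JS,JPSS,J1}; \cite{Be,Ba}; \cite{GK,J2,Ke}.) For $s>0$, $\|x\|_s^2=\int_{N\backslash P}|x|^2\nu^{s-1}dp$ is finite and continuous in $x$. On $\pi\times\tilde\pi$ the pairing $\la\ ,\ \ra=B_e^\nu$ is $G$-invariant. Every smooth $\psi$-equivariant function on $P$ with compact support modulo $N$ is the restriction of a vector in $\W(\pi,\psi)$.

It follows that $\la\tilde x,\tilde y\ra=\la x,y\ra$. Indeed, the ratio of these two invariant pairings is positive (take $y=\bar x$), and its square is $1$.

\smallskip
(F2) (\cite{CHH,Su}.) Let $\pi_0$ be unitarily induced from the trivial character of the Borel subgroup, let $x_0$ be a $K$-fixed unit vector in it, and let $\Xi(g)=\la gx_0,\bar x_0\ra>0$. There are continuous seminorms $\varrho$ on $\pi$ and $\tilde\pi$ with $|\la gx,y\ra|\le\varrho(x)\varrho(y)\,\Xi(g)$.

\smallskip
(F3) (\cite{GJ}.) Let $\Omega$ be a Schwartz function on $n\times n$ matrices. Then $\int_G|\Omega|\,\Xi\,\nu^{s+(n-1)/2}dh$ is finite for $s>0$. If $\phi$ is a matrix coefficient of $\pi\chi$ and $0<\re\chi<1$, then
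\[
\int_G\Omega(h)\phi(h)\nu^{\frac{n-1}2}(h)\,dh=\Gamma(\pi\chi)\int_G\widehat\Omega(-h)\phi(h^{-1})\nu^{\frac{n+1}2}(h)\,dh .
\]

(F4) (\cite{JPSS,J1}.) For a Schwartz function $\Psi$ on $V'$ and $0<\re\chi<1$,
\[
\int_V\widehat\Psi(v)B_v^\chi(x,y)\,dv=\kappa(\chi)\int_{V'}\Psi(u)D_u^{\chi^*}(x,y)\,du,\qquad \kappa(\chi)=\pm\chi(\epsilon_n)\,\Gamma(\pi\times\sigma\chi).
\]
The sign depends only on the two Whittaker models, and it is $\omega_\pi(-1)^{n-1}$ if $\sigma=\tilde\pi$. By \eqref{meas}, this is the Rankin--Selberg functional equation; the factor $\chi(\epsilon_n)$ is $\chi(\det w_0)$.

\smallskip
The gamma factors are multiplicative under parabolic induction. For representations of $\GL_n(F)$ and $\GL_m(F)$ with arbitrary real parts they satisfy
\begin{equation}\label{refl}
\Gamma(\pi\times\sigma)\,\Gamma(\tilde\pi\times\tilde\sigma\nu)=\omega_\pi(-1)^m\omega_\sigma(-1)^n,
\end{equation}
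and $\Gamma(\pi\times\sigma)$ has no poles for $\re\pi+\re\sigma>0$ and no zeros for $\re\pi+\re\sigma<1$.

The \emph{spherical case} of a formula is obtained by replacing each representation $\pi$ by $\pi_0\nu^{\re\pi}$, each vector by $x_0$ or $\bar x_0$, and each quasi-character by its absolute value. Its integrands will be positive, and it will serve as a majorant.

The first lemma is Schur orthogonality for the non-unimodular group $P$ (cf.\ \cite{DM}, and \cite{ILM} for a related computation).

\begin{lemma}\label{schur}
Let $x,y,x',y'$ be vectors in any four tempered representations, such that $(x,y)$, $(x',y')$ and $(x,x')$ are opposite pairs. If $\re\chi>\frac12$ and $0<\re\mu<\re\chi$, then
\begin{equation}\label{schurP}
\int_PB_e^\chi(px,y)\,B_e^\nu(px',y')\,\mu\nu^{-1}(p)\,dp=B_e^\mu(x,x')\,B_e^{\chi\mu^{-1}}(y,y').
\end{equation}
If moreover $x',y'$ lie in contragredient representations and $\Psi$ is a Schwartz function, then
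\begin{equation}\label{schurG}
\int_GD_u^\chi(hx,y)\la hx',y'\ra\Psi(h^{-1}u)\mu^{-1}(h)\,dh=D_u^{\chi\mu^{-1}}(y,y')\int_{V'}\Psi(u')D^\mu_{u'}(x,x')\,du' .
\end{equation}
All these integrals converge absolutely.
\end{lemma}

\begin{proof}
Write $(x,y)=\int_{N\backslash P}xy$. We first show, by induction on $n$, that
\begin{equation}\label{iso}
\int_P|(px,y)|^2dp=\|x\|_1^2\,\|y\|_0^2
\end{equation}
for continuous opposite equivariant functions with compact support modulo $N$. The case $n=1$ is trivial. Let $P'$ be the mirabolic group of $\GL_{n-1}(F)$. For a row $\xi\in F^{n-1}\setminus0$ define a function on $P'$ by $x_\xi(p')=(x\nu^{-1/2})(p'g_\xi)$, and define $y_\xi$ likewise. Let $p=\left(\begin{smallmatrix}A&b\\0&1\end{smallmatrix}\right)$ and write $g_\xi A=p'g_\eta$. By \eqref{meas},
\[
(px,y)=\int\psi(\xi b)\,\nu^{\frac12}(A)\,(p'x_\eta,y_\xi)\,d\xi,
\]
and $\nu(A)\,dA=\nu^{-1}(g_\xi)\,dp'\,d\eta$ for fixed $\xi$. The Plancherel theorem in $b$ and the induction hypothesis turn the left side of \eqref{iso} into $\iint\nu^{-1}(g_\xi)\|x_\eta\|_1^2\|y_\xi\|_0^2\,d\eta\,d\xi$, which is the right side.

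By truncation, \eqref{iso} holds whenever both norms are finite and each $(px,y)$ converges absolutely. Polarization gives
\[
\int_P(px,y)(px',y')\,dp=(x,x')\,(y,y'\nu^{-1}).
\]
Choose $\lambda\lambda'=\mu\nu^{-1}$ with $-\frac12<\re\lambda<\re\chi-1$ and $-\frac12<\re\lambda'<0$. Apply the last identity to $x\lambda$, $y\chi\nu^{-1}\lambda^{-1}$, $x'\lambda'$, $y'\lambda'^{-1}$. The four norms are finite by (F1), and we get \eqref{schurP}.

Now let $x',y'$ lie in contragredient representations. Putting $h=pg_{v'}$ and using \eqref{meas} and \eqref{schurP}, we obtain for $v=e$
\[
\int_GB_v^\chi(hx,y)\la hx',y'\ra\Phi(vh)\mu(h)\,dh=B_v^{\chi\mu^{-1}}(y,y')\int_V\Phi(v')B^\mu_{v'}(x,x')\,dv' .
\]
The convergence is absolute, because the norms above are bounded on $K$-orbits. By \eqref{equiv} this holds for all $v\ne0$. Apply it to $\tilde x,\tilde y,\tilde x',\tilde y'$ and substitute $h\mapsto{}^th^{-1}$ to get \eqref{schurG}.
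\end{proof}

\begin{lemma}\label{major}
For $0<\re\chi<1$ there are continuous seminorms $\varrho$ such that, for all $v,g,g'$,
\[
|B_v^\chi(gx,g'y)|\le\varrho(x)\varrho(y)\,B_v^{|\chi|}(gx_0,g'\bar x_0).
\]
The last factor is positive.
\end{lemma}

\begin{proof}
By \eqref{equiv} we may take $v=e$. Choose $x_1\in\tilde\pi$, $y_1\in\tilde\sigma$, opposite to $x$ and $y$ respectively, with $B_e^{\chi^*}(x_1,y_1)=1$. By \eqref{schurP},
\[
B_e^\chi(gx,g'y)=\int_P\la pgx,x_1\ra\la pg'y,y_1\ra\,\chi\nu^{-1}(p)\,dp .
\]
Bound both matrix coefficients by (F2), and apply \eqref{schurP} again in the spherical case.
\end{proof}

For $n=1$ the next proposition is the beta integral of \cite{GGPS}. Its proof is suggested by the use of Godement sections in \cite{J1,LLSS}.

\begin{prop}\label{beta}
Let $x\in\pi$ and $y\in\sigma$ be opposite, and let $\re\chi>0$, $\re\beta>0$, $\re\chi\beta<1$. For all $u\neq0$, respectively all $v\ne0$, we have with absolute convergence
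\begin{align}
\int_VB_v^\chi\big(x,(1-uv)^{-1}y\big)\,\beta\nu^{-\frac{n+1}2}(1-vu)\,dv&=\frac{\Gamma(\tilde\sigma\beta)}{\Gamma(\pi\chi\beta)}\,\kappa(\chi)\,D_u^{\chi^*}(x,y),\label{beta1}\\
\int_{V'}D_u^\chi\big(x,(1-uv)y\big)\,\beta\nu^{-\frac{n+1}2}(1-vu)\,du&=\frac{\Gamma(\sigma\beta)}{\Gamma(\tilde\pi\chi\beta)}\,\kappa(\chi^*)^{-1}B_{-v}^{\chi^*}(x,y).\label{beta2}
\end{align}
\end{prop}

\begin{proof}
Write $B_v=B_v^\chi$, and let $S_u(x,y)$ be the left side of \eqref{beta1}. Since $\int_Kkhx_0\,dk=\Xi(h)x_0$, Lemma \ref{major} gives
\begin{equation}\label{Kav}
\int_K\big(|B_v(khx,y)|+|B_v(x,khy)|\big)\,dk\le {\rm const}\cdot\Xi(h)\,B_v^{|\chi|}(x_0,\bar x_0).
\end{equation}
Hence (F3) remains true with $B_v(hx,y)$ and $B_v(x,h^{-1}y)$ in place of matrix coefficients of $\pi$ and $\tilde\sigma$. Indeed, both sides converge absolutely and are continuous in $\Omega$, and for bi-$K$-finite $\Omega$ the linear form given by $B_v$ may be replaced by a $K$-finite one.

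Let $\Omega(Y,u)$ be a Schwartz function of a matrix and a column. Let $\widehat\Omega(Y,v)$ be its Fourier transform in both variables, and put
\begin{align*}
L&=\int_V\int_G\widehat\Omega(-h,vh)\,B_v(x,hy)\,\beta^{-1}\nu^{\frac{n+1}2}(h)\,dh\,dv\\
&=\int_V\int_G\widehat\Omega(-h,v)\,B_v(h^{-1}x,y)\,(\chi\beta)^{-1}\nu^{\frac{n+1}2}(h)\,dh\,dv .
\end{align*}
The two forms agree by \eqref{equiv}. The second converges absolutely by \eqref{Kav}, since $\re\chi\beta<1$. We evaluate $L$ from each form.

For fixed $v$, the function $h\mapsto\widehat\Omega(h,-vh)$ is the Fourier transform of $Y\mapsto\int\Omega(Y+u_1v,u_1)\,du_1$. So (F3) for $\tilde\sigma\beta$, applied to the first form, gives
\[
\Gamma(\tilde\sigma\beta)L=\int_V\int_G\int_{V'}\Omega(Y+u_1v,u_1)\,B_v(x,Y^{-1}y)\,\beta\nu^{\frac{n-1}2}(Y)\,du_1\,dY\,dv .
\]
In the spherical case with $\Omega\ge0$ the integrand is non-negative and the left side is finite. By Lemma \ref{major} the triple integral therefore always converges absolutely. Substitute $Y=h(1-uv)$, $u_1=hu$. For the additive measures the Jacobian is $\nu(h)$, so
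\begin{equation}\label{L1}
\Gamma(\tilde\sigma\beta)L=\int_G\int_{V'}\Omega(h,hu)\,S_u(x,h^{-1}y)\,\beta\nu^{\frac{n+1}2}(h)\,du\,dh .
\end{equation}
In the second form apply (F3) for $\pi\chi\beta$ in the variable $h$, then (F4) in the variable $v$, and then replace $u$ by $hu$. This gives
\begin{equation}\label{L2}
\begin{split}
\Gamma(\pi\chi\beta)L&=\kappa(\chi)\int_G\int_{V'}\Omega(h,u)\,D_u^{\chi^*}(hx,y)\,\chi\beta\nu^{\frac{n-1}2}(h)\,du\,dh\\
&=\kappa(\chi)\int_G\int_{V'}\Omega(h,hu)\,D_u^{\chi^*}(x,h^{-1}y)\,\beta\nu^{\frac{n+1}2}(h)\,du\,dh .
\end{split}
\end{equation}
As $\Omega$ is arbitrary, \eqref{L1} and \eqref{L2} prove \eqref{beta1} for the vectors $x,h^{-1}y$, for almost all $(h,u)$.

In the spherical case, $S_{u_0}(x_0,h_0^{-1}\bar x_0)$ is finite for some $h_0$ and some $u_0\neq0$. Apply Lemma \ref{major} with $g'=(1-u_0v)^{-1}h_0^{-1}$ and the vector $h_0y$. It shows that $S_{u_0}$ converges absolutely for all $x,y$ and is a continuous bilinear form. Since $S_{gu}(gx,gy)=\chi^{-1}(g)S_u(x,y)$, the same holds for all $u\ne0$, and $S_u(x,h^{-1}y)$ is continuous in $(h,u)$. So \eqref{beta1} holds everywhere.

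By (F4), $\kappa(\chi)D_u^{\chi^*}$ is the Fourier transform of $B_v^\chi$. By Fourier inversion, $\kappa(\chi^*)^{-1}B_{-v}^{\chi^*}$ is the Fourier transform of $D_u^\chi$. Hence \eqref{beta2} is \eqref{beta1} for $\tilde x,\tilde y$.
\end{proof}

We also need an abelian formula. Let $H$ be monic and separable, with derivative $\dot H$. Let $E=F[X]/(H)$, with the product measure on coefficients, and let $\nu_E$ be the absolute value of the norm. Let $[a,b]$ be the coefficient of $X^{\deg H-1}$ in $ab\bmod H$, and form Fourier transforms on $E$ with $\psi([a,b])$. By Lagrange interpolation, $[a,b]={\rm Tr}(ab/\dot H)$. The self-dual measure for the trace form is $\nu_E(\dot H)^{1/2}da$. Let $\theta$ be a quasi-character of $E^*$ whose components $\theta_i$ on the field factors $E_i$ have real parts in $(0,1)$. Tate's functional equation \cite{T} then reads
\begin{equation}\label{tate}
\int_E\widehat\Phi\,\theta\nu_E^{-1}=\Gamma^H(\theta)\int_E\Phi\,\theta^{-1},\qquad \Gamma^H(\theta)=\theta\nu_E^{-\frac12}(\dot H)\prod_i\Gamma_{E_i}(\theta_i).
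\end{equation}
The next lemma is the local field form of Dixon's transformation \cite{Di}. Over $\C$ it appears in \cite{BF}, and for $n=0$ it is the generalized beta integral of \cite{FZ}. The space $M_0$ is a point of mass one.

\begin{lemma}\label{dixon}
Let $\deg H=m+n+1$, and assume also that $\theta_0=\theta|_{F^*}\cdot\nu^{-n}$ has real part in $(0,1)$. Then
\[
\Gamma(\theta_0)\int_{M_m}\theta\nu_E^{-1}(a)\,da=\Gamma^H(\theta)\int_{M_n}\theta^{-1}(b)\,db .
\]
For $\theta>0$ this holds in $(0,\infty]$. In general it holds if either side converges absolutely.
\end{lemma}

\begin{proof}
Let $L_j\subset E$ consist of the polynomials of degree at most $j$. The annihilator of $L_{n-1}$ is $L_m$. For $a\in L_m$ and $b\in L_n$, $[a,b]$ is the product $a_mb_n$ of the top coefficients. So for Schwartz functions $\Phi$ on $E$ and $\varphi$ on $F$, and $t\in E^*$, Fourier inversion gives
\[
\int_{L_m}\Phi(ta)\,\widehat\varphi(a_m)\,da=\nu_E(t)^{-1}\int_{L_n}\widehat\Phi(t^{-1}b)\,\varphi(b_n)\,db .
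\]
Take $\Phi,\varphi$ non-zero and non-negative, with non-negative Fourier transforms. Integrate against $\theta^{-1}(t)\,dt$ and factor out the top coefficients. The result is
\[
\int_E\Phi\theta^{-1}\int_F\widehat\varphi\,\theta_0\nu^{-1}\int_{M_m}\theta\nu_E^{-1}=\int_E\widehat\Phi\,\theta\nu_E^{-1}\int_F\varphi\,\theta_0^{-1}\int_{M_n}\theta^{-1},
\]
by Tonelli's theorem if $\theta>0$, and then by Fubini's theorem. Now use \eqref{tate} for $E$ and for $F$.
\end{proof}

\section{Jack Functions}\label{s3}

Let $f_g$ be the characteristic polynomial of a matrix $g$. Let $d(g,v)$ be the determinant with rows $v,vg,\dots,vg^{n-1}$, and let $d(g,u)$ be the determinant with columns $u,gu,\dots,g^{n-1}u$.

\begin{lemma}\label{lin}
{\rm(1)} The map $(p,f)\mapsto g=p^{-1}C_fp$ is an isomorphism of $P\times M_n^*$ onto the open set $d(g,e)\neq0$ of $G$. We have $d(g,e)=\epsilon_n\det p$ and $dg=|f(0)|^{-n}dp\,df$.

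{\rm(2)} If $g$ has eigenvalues $t_i$, then $\prod_iv\adj(t_i-g)u=\epsilon_n\,d(g,v)\,d(g,u)$.

{\rm(3)} Let $d(g,v)\ne0$ and $g'=g+uv$. Then $u\mapsto f=f_{g'}$ is an affine bijection $V'\to M_n$, with $df=|d(g,v)|\,du$. Moreover $d(g',v)=d(g,v)$, $d(g',u)=d(g,u)$ and
\[
R(f,f_g)=\epsilon_n\,d(g,v)\,d(g',u).
\]
\end{lemma}

\begin{proof}
(1) One recovers $p$ as the matrix with rows $eg^{n-1},\dots,eg,e$. By invariance it suffices to compute the Jacobian at $p=1$. For $Z\in{\rm Lie}\,P$ with rows $Z_i$, the rows $i\ge2$ of $[C_f,Z]$ are $Z_{i-1}-Z_iC_f$, where $Z_n=0$. A variation of $f$ changes only the first row. So the Jacobian for the additive measure is $1$.

(2) This is a polynomial identity invariant under conjugation, so we may take $g$ diagonal. Both sides are then $\prod_iv_iu_i\dot f_g(t_i)$.

(3) We have $f=f_g-v\adj(X-g)u$. The coefficient of $X^{n-1-j}$ in $\adj(X-g)$ is a monic polynomial of degree $j$ in $g$, which gives the Jacobian. The equalities for $d$ follow by row and column operations, and the last formula follows from (2).
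\end{proof}

\begin{prop}\label{orb}
Let $\pi$ be tempered. There is a measurable function $\Theta_\pi^\gamma$ on $M_n^*$ with the properties below. For a row or column $\xi$ with $d(g,\xi)\neq0$, put
\[
T_\pi^\gamma(g,\xi)=\gamma^{-1}(d(g,\xi))\,\nu^{\frac{n-1}2}(g)\,\Theta_\pi^\gamma(f_g).
\]

{\rm(1)} Let $f_g$ lie outside a certain null set. Then for all $x\in\W(\pi,\psi)$, $y\in\W(\tilde\pi,\psi^{-1})$ and all Schwartz functions $\Phi,\Psi$, we have with absolute convergence
\begin{align}
\int_P\la gpx,py\ra\,\gamma\nu^{-1}(p)\,dp&=T^\gamma_\pi(g,e)\,B_e^\gamma(x,y),\label{O1}\\
\int_G\la ghx,hy\ra\,\Phi(vh)\,\gamma(h)\,dh&=T^\gamma_\pi(g,v)\int_V\Phi(v')B^\gamma_{v'}(x,y)\,dv',\label{O2}\\
\int_G\la ghx,hy\ra\,\Psi(h^{-1}u)\,\gamma^{-1}(h)\,dh&=T^\gamma_\pi(g,u)\int_{V'}\Psi(u')D^\gamma_{u'}(x,y)\,du'.\label{O3}
\end{align}
If the roles of $\psi$ and $\psi^{-1}$ are exchanged, the right sides are multiplied by $\gamma(\epsilon_n)$.

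{\rm(2)} The function $T_\pi^\gamma(\cdot,\xi)$ is locally integrable on $G$. If $\varphi\in C_c^\infty(G)$ and $\pi(\varphi)=\sum_i\la\cdot,y_i\ra x_i$ has finite rank, then
\begin{equation}\label{trace}
\int_G\varphi(g)T^\gamma_\pi(g,v)\,dg=\sum_iB_v^{\gamma^*}(x_i,y_i),\qquad \int_G\varphi(g)T^\gamma_\pi(g,u)\,dg=\sum_iD_u^{\gamma^*}(x_i,y_i).
\end{equation}

{\rm(3)} The function $\Theta_{\pi_0}^{|\gamma|}$ is positive, and $|\Theta_\pi^\gamma|\le{\rm const}\cdot\Theta_{\pi_0}^{|\gamma|}$.
\end{prop}

\begin{proof}
Let $O_g(x,y)$ be the left side of \eqref{O1}, and let $O_g^0$ be its spherical case. By (F2), $O_g(x,y)$ is dominated by $\varrho(x)\varrho(y)O_g^0$. If $\varphi\ge0$ is bi-$K$-invariant with compact support, then $\int\varphi(g)\Xi(p^{-1}gp)\,dg=\Xi(p)^2\int\varphi\,\Xi$. Therefore
\[
\int_G\varphi(g)O_g^0\,dg=\int_G\varphi\,\Xi\cdot\int_P\Xi(p)^2\,|\gamma|\nu^{-1}(p)\,dp,
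\]
which is finite by Lemma \ref{schur}. So $O_g^0$ is locally integrable. Also $O_{p^{-1}gp}=\gamma^{-1}(p)O_g$. By Lemma \ref{lin}(1), $O^0_g$ is finite whenever $d(g,e)\ne0$ and $f_g$ lies outside a null set.

For $\varphi$ as in (2), Fubini's theorem and \eqref{schurP} give
\begin{equation}\label{dist}
\int_G\varphi(g)O_g(x,y)\,dg=\sum_i\int_P\la px,y_i\ra\la x_i,py\ra\gamma\nu^{-1}(p)\,dp=B_e^\gamma(x,y)\sum_iB_e^{\gamma^*}(x_i,y_i).
\end{equation}
Define $\Theta^\gamma_\pi$ by \eqref{O1} for one pair of vectors with $B_e^\gamma=1$. Bi-$K$-finite $\varphi$ are dense and act with finite rank, so \eqref{dist} proves \eqref{O1} almost everywhere for every pair. By continuity in $x,y$ and separability, one null set serves for all pairs. This also proves (3), and the first formula of \eqref{trace} for $v=e$.

Formula \eqref{O2} for $v=e$ follows from \eqref{O1} and \eqref{meas}. Conjugation gives all $v$, here and in \eqref{trace}. The formulas with columns follow by transposition, since $\la{}^tg\,x,y\ra=\la g\tilde y,\tilde x\ra$. Finally, left translation by ${\rm diag}((-1)^{n-1},\dots,-1,1)$ exchanges the two Whittaker models and multiplies $B_e^\chi$ by $\chi(\epsilon_n)$.
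\end{proof}

For unitary $\alpha$ we have $\Theta^\gamma_{\pi\alpha}(f)=\alpha(\N f)\Theta^\gamma_\pi(f)$. We use this rule to define $\Theta_\pi^\gamma$ when $\re\pi\ne0$, and we omit the superscript when it is $\gamma$. The next proposition shows where the Fu--Zhu weight comes from. Put $\kappa_\pi=\omega_\pi(-1)^{n-1}\gamma(\epsilon_n)\Gamma(\pi\times\tilde\pi\gamma)$.

\begin{prop}\label{euler}
We have $\kappa_\pi\Theta_\pi^\gamma=\Gamma(\gamma)^n\,w_\gamma\,\Theta_\pi^{\gamma^*}$ almost everywhere.
\end{prop}

\begin{proof}
We may take $\pi$ tempered. Let $f=f_g$ be separable and outside the null sets for $\gamma$ and $\gamma^*$, and let $d(g,u)\ne0$. Identify $E=F[X]/(f)$ with $F[g]$, and define $v$ by $vau=[a,1]$ for $a\in E$. Then $d(g,v)d(g,u)=\epsilon_n$. For $h\in G$, the function $a\mapsto\widehat\Psi(vah)$ is $|d(g,u)|\nu^{-1}(h)$ times the Fourier transform of $a\mapsto\Psi(h^{-1}au)$. Apply \eqref{tate} with $\theta=\gamma\circ\det$, for which $\Gamma^f(\theta)=\gamma(\epsilon_n)\Gamma(\gamma)^nw_\gamma(f)$. With a Haar measure $d^*a$ on $E^*$ we get
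\[
\int_{E^*}\widehat\Psi(vah)\,\gamma(ah)\,d^*a=|d(g,u)|\,\Gamma^f(\theta)\int_{E^*}\Psi((ah)^{-1}u)\,\gamma\nu^{-1}(ah)\,d^*a .
\]
Multiply by $\la ghx,hy\ra$ and integrate over $E^*\backslash G$. By \eqref{O2} for $\gamma$, \eqref{O3} for $\gamma^*$, and (F4),
\[
\kappa_\pi T_\pi^\gamma(g,v)=|d(g,u)|\,\Gamma^f(\theta)\,T_\pi^{\gamma^*}(g,u).
\]
Since $d(g,v)=\epsilon_n/d(g,u)$, this is the assertion.
\end{proof}

The quotient of integrals in \eqref{defJ} is $T_\pi^{\gamma^*}(C_f,e)$. So Theorem \ref{thmJ}(1) is proved, and
\begin{equation}\label{JTheta}
J_\pi=c_n\Gamma(\gamma)^n\kappa_\pi^{-1}\Theta_\pi^{\gamma^*},\qquad w_\gamma J_\pi=c_n\Theta_\pi .
\end{equation}
Propositions \ref{orb}(3) and \ref{euler} show that $\Theta_\pi/w_\gamma$, like $\Theta_\pi$, is dominated by a constant times its spherical case. Also $w_{\gamma^*}=w_\gamma^{-1}$ by \eqref{refl}.

The next proposition plays the role of the Cauchy identity. It says that the Jack functions are eigenfunctions of a Baxter operator (cf.\ \cite{KMS}).

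\begin{prop}\label{cauchy}
For almost all $q\in M_n$ we have, with absolute convergence,
\begin{align}
\int_{M_n}\gamma^{-1}(\epsilon_nR(f,q))\,\Theta_\pi(f)\,d^*f&=\frac{\Gamma(\pi)}{\Gamma(\pi\gamma^*)\Gamma(\gamma)^n}\,\gamma^{-1}(\N q)\frac{\Theta_\pi(q)}{w_\gamma(q)},\label{C1}\\
\int_{M_n}\gamma\nu^{-1}(\epsilon_nR(f,q))\,\frac{\Theta_\pi(f)}{w_\gamma(f)}\,d^*f&=\frac{\Gamma(\pi)}{\Gamma(\pi\gamma)\Gamma(\gamma^*)^n}\,\gamma\nu^{-1}(\N q)\,\Theta_\pi(q),\label{C2}
\end{align}
for $0<\re\pi<\re\gamma$ and $0<\re\pi<1-\re\gamma$ respectively.
\end{prop}

\begin{proof}
By Proposition \ref{euler}, \eqref{C2} is \eqref{C1} for $\gamma^*$. We prove \eqref{C1} for $\pi\alpha$, with $\pi$ tempered. Let $\varphi$ be bi-$K$-finite, with $\pi(\varphi)=\sum\la\cdot,y_i\ra x_i$. By \eqref{trace},
\[
\int_G\varphi(g)\,T_\pi^\gamma((1-ue)g,u)\,dg=\sum_iD_u^{\gamma^*}(y_i,(1-ue)x_i).
\]
Multiply by $\alpha\nu^{-(n+1)/2}(1-eu)$ and integrate over $u$ by \eqref{beta2}. The double integral converges absolutely, by the spherical case with bi-$K$-invariant $\varphi\ge0$. Using \eqref{trace} for $\gamma^*$, we find for almost all $g$
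\[
\int_{V'}T^\gamma_\pi((1-ue)g,u)\,\alpha\nu^{-\frac{n+1}2}(1-eu)\,du=\frac{\Gamma(\pi\alpha)}{\Gamma(\pi\alpha\gamma^*)\,\kappa_\pi}\,T_\pi^{\gamma^*}(g,-e).
\]
Put $q=f_g$ and $f=f_{(1-ue)g}$, so that $1-eu=\N f/\N q$. Apply Lemma \ref{lin}(3) with $v=-eg$, for which $d(g,v)=\N q\cdot d(g,-e)$. The left side becomes
\[
\gamma\nu^{-1}(d(g,-e))\ \gamma\alpha^{-1}\nu^{\frac{n-1}2}(\N q)\int\gamma^{-1}(\epsilon_nR(f,q))\,\Theta_{\pi\alpha}(f)\,d^*f .
\]
Proposition \ref{euler} now gives \eqref{C1}.
\end{proof}

We write $\boxplus$ for normalized parabolic induction. It takes irreducible tempered representations to irreducible tempered ones. For $n=0$ we set $\Theta=w_\gamma=1$, and gamma factors involving the empty representation are $1$. The following is the analog of the Okounkov--Olshanski formula \cite{OO}.

\begin{prop}\label{branch}
Let $\pi=\pi_1\boxplus\chi$, where $\pi_1$ is a representation of $\GL_{n-1}(F)$ and $\re\chi=\re\pi_1$. For almost all $f$ we have, with absolute convergence,
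\begin{equation}\label{br}
\Theta_\pi(f)=\frac{\chi(\N f)}{\Gamma(\gamma)^{n-1}}\int_{M_{n-1}}\gamma\nu^{-1}(\epsilon_nR(q,f))\,(\chi\gamma)^{-1}(\N q)\,\frac{\Theta_{\pi_1}(q)}{w_\gamma(q)}\,dq .
\end{equation}
\end{prop}

\begin{proof}
We may assume $n\ge2$ and $\re\chi=0$. Let $U(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ and $e'=(0,\dots,0,1)\in F^{n-1}$. Realize $\pi$ on the functions $s:G\to\W(\pi_1,\psi)$ with
\[
s\left(\left(\begin{smallmatrix}A&0\\ *&t\end{smallmatrix}\right)g\right)=\nu^{-\frac12}(A)\,\chi\nu^{\frac{n-1}2}(t)\,A\,s(g).
\]
Realize $\tilde\pi$ in the same way with $\psi^{-1}$. An invariant pairing is $\int\la s(U(b)),s'(U(b))\ra\,db$. Take sections supported on the open cell, with $s(U(b))=\varphi(b)x$ and $s'(U(b))=\varphi'(b)y$, where $\varphi,\varphi'\in C_c^\infty(F^{n-1})$. Put $\Psi(b)=\int\varphi(z)\varphi'(z+b)\,dz$.

On these sections the Whittaker functionals are the Jacquet integrals of $s(U(b))(1)$ and $s'(U(b))(1)$ against $\psi(\mp e'b)$ \cite{CS,Wa}. So the Whittaker functions of $s$ and $s'$, at ${\rm diag}(A,1)$, are $\nu^{1/2}(A)x(A)\widehat\varphi(-e'A)$ and $\nu^{1/2}(A)y(A)\widehat{\varphi'}(e'A)$. Hence
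\begin{equation}\label{Bss}
B_e^\gamma(s,s')=\int_{F^{n-1}}\widehat\Psi(v)B_v^\gamma(x,y)\,dv=\kappa_{\pi_1}\int_{F^{n-1}}\Psi(u)D_u^{\gamma^*}(x,y)\,du,
\end{equation}
and we choose the data so that this is non-zero. The first equality with $\nu$ in place of $\gamma$ gives $\Psi(0)\la x,y\ra$. Thus the invariant pairing above is $\la\ ,\ \ra$.

For almost all $b$ we can write $U(b)C_f=\left(\begin{smallmatrix}A_b&0\\ e'&t\end{smallmatrix}\right)U(b')$. Here $A_b=A_0+be'$, and $A_0$ is the upper left block of $C_f$, which is again a companion matrix. Put $q=f_{A_b}$. Then $t=\N f/\N q$, and Lemma \ref{lin}(3) gives $dq=db$ and $d(A_b,e')=\epsilon_{n-1}$. The matrix
\[
U(b)C_fU(-b)=\begin{pmatrix}A_b&A_b(b'-b)\\ e'&*\end{pmatrix}
\]
has characteristic polynomial $f$. So $f\equiv e'\adj(X-A_b)A_b(b-b')$ modulo $q$, and by Lemma \ref{lin}(2)
\begin{equation}\label{Rqf}
R(q,f)=\N q\cdot d(A_b,b-b').
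\end{equation}
Now compute the left side of \eqref{O1} for $g=C_f$ and the vectors $s,s'$. Put $p=U(z)\,{\rm diag}(A,1)$, express the pairing as an integral over $b$, and integrate over $z$ first. We obtain
\[
\int\nu^{-\frac12}(A_b)\,\chi\nu^{\frac{n-1}2}(t)\int_{\GL_{n-1}(F)}\la A_bAx,Ay\ra\,\Psi(A^{-1}(b-b'))\,\gamma\nu^{-1}(A)\,dA\,db .
\]
The interchange is legitimate. By (F2) for $\pi_1$, $|\la s(g_1),s'(g_2)\ra|$ is at most a constant times the same expression for the $K$-fixed sections of $\pi_0$, so the triple integral is dominated by $O^0_{C_f}$. By \eqref{O3} for $\gamma^*$ and \eqref{Bss}, the inner integral is $\kappa_{\pi_1}^{-1}T_{\pi_1}^{\gamma^*}(A_b,b-b')\,B_e^\gamma(s,s')$. Inserting \eqref{Rqf} and Proposition \ref{euler}, and using $d(C_f,e)=\epsilon_n$, we get \eqref{br}.
\end{proof}

For any $n,m\ge0$ and $\beta\beta'=\gamma\nu$ put
\[
I(\pi,\sigma;\beta,\beta')=\int_{M_n}\int_{M_m}\Theta_\pi(f)\Theta_\sigma(q)\,\beta\nu^{-1}(f(1))\,\beta'\nu^{-1}(q(1))\,\gamma^{-1}(R(f,q))\,d^*q\,d^*f .
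\]

\begin{prop}\label{rec}
Let $m\geq1$ and $\sigma=\sigma_1\boxplus\chi$ as in Proposition \ref{branch}. Assume that $\chi$, $\beta'$ and $\chi\beta'\gamma^{m-n-1}$ have real parts in $(0,1)$. If $n\ge1$, assume also $\re\gamma<\re(\pi\chi)<1$. Then
\begin{equation}\label{receq}
I(\pi,\sigma;\beta,\beta')=\gamma(-1)^n\frac{\Gamma(\chi)\Gamma(\beta')}{\Gamma(\chi\beta'\gamma^{m-n-1})}\,\frac{\Gamma(\pi\chi\gamma^{-1})}{\Gamma(\pi\chi)}\,I(\pi,\sigma_1;\beta\gamma^{-1},\beta'\gamma).
\end{equation}
In the spherical case this holds in $(0,\infty]$. If it is finite there, it holds in general, with absolute convergence.
\end{prop}

\begin{proof}
Each step below is justified by Tonelli's theorem in the spherical case, and then by Fubini's theorem. Write $\Theta_\sigma(q)$ as an integral over $q_1\in M_{m-1}$ by \eqref{br}. Integrate over $q$ by Lemma \ref{dixon}, with $H=X(X-1)q_1f$ and with $\theta$ given on the four factors by $\chi,\beta',\gamma,\gamma^*$, composed with the norms. Then $\theta_0=\chi\beta'\gamma^{m-n-1}$, and
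\begin{multline*}
\int_{M_m}\chi\nu^{-1}(q(0))\,\beta'\nu^{-1}(q(1))\,\gamma\nu^{-1}(R(q_1,q))\,\gamma^{-1}(R(f,q))\,dq\\
=\frac{\Gamma^H(\theta)}{\Gamma(\theta_0)}\int_{M_n}\chi^{-1}(f_1(0))\,\beta'^{-1}(f_1(1))\,\gamma^{-1}(R(q_1,f_1))\,\gamma\nu^{-1}(R(f,f_1))\,df_1 .
\end{multline*}
The norms of $\dot H$ on the four factors are
\[
-q_1(0)f(0),\quad q_1(1)f(1),\quad \epsilon_{m-1}q_1(0)q_1(1)\Delta(q_1)R(q_1,f),\quad \epsilon_nf(0)f(1)\Delta(f)R(f,q_1).
\]
Therefore
\begin{multline*}
\Gamma^H(\theta)=\chi(-1)\,\gamma\big(\epsilon_{m-1}\epsilon_n(-1)^{n(m-1)}\big)\,\Gamma(\chi)\Gamma(\beta')\Gamma(\gamma)^{m-1}\Gamma(\gamma^*)^n\,\frac{w_\gamma(q_1)}{w_\gamma(f)}\\
\times\chi\gamma\nu^{-1}(q_1(0))\ \beta'\gamma\nu^{-1}(q_1(1))\ \chi\gamma^{-1}(f(0))\ \beta'\gamma^{-1}(f(1)).
\end{multline*}
The factors containing $f(1)$ cancel, because $\beta\beta'=\gamma\nu$. By \eqref{C2} for $\pi\chi\gamma^{-1}$, the integral over $f$ is
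\[
\int\gamma\nu^{-1}(\epsilon_nR(f,f_1))\,\chi\gamma^{-1}(f(0))\frac{\Theta_\pi(f)}{w_\gamma(f)}\,d^*f=\frac{\gamma(-1)^n\,\Gamma(\pi\chi\gamma^{-1})}{\Gamma(\pi\chi)\Gamma(\gamma^*)^n}\,\chi\nu^{-1}(f_1(0))\,\Theta_\pi(f_1).
\]
What remains is the integral over $(f_1,q_1)$ on the right of \eqref{receq}. The other signs cancel, since $\N q=(-1)^mq(0)$, $\N q_1=(-1)^{m-1}q_1(0)$, $\epsilon_m\epsilon_{m-1}=(-1)^{m-1}$ and $R(q_1,f_1)=(-1)^{n(m-1)}R(f_1,q_1)$.
\end{proof}

\section{Proofs of the Theorems}\label{s4}

\begin{proof}[Proof of Theorems \ref{thmK} and \ref{thmM}]
By \eqref{JTheta} it suffices to show that
\begin{equation}\label{goal}
I(\pi,\sigma;\beta,\beta')=\Lambda_{n,m}(\beta)\,\frac{\Gamma(\pi)\,\Gamma(\sigma)\,\Gamma(\pi\times\sigma\gamma^{-1})}{\Gamma(\pi\beta\gamma^{n-m-1})\,\Gamma(\sigma\beta'\gamma^{m-n-1})\,\Gamma(\pi\times\sigma)}
\end{equation}
for $0\le m\le n$. Theorem \ref{thmK} is the case $m=0$. Put $k=\re\gamma$, $a=\re\pi$, $a'=\re\sigma$ and
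\[
\delta=\re\beta+(n-m-1)k,\qquad \delta'=\re\beta'+(m-n-1)k .
\]
Then $\delta+\delta'=1-k$, and \eqref{region} reads
\begin{equation}\label{reg2}
a,\ a',\ \re\beta>0,\qquad k<a+a'<1,\qquad a+\delta<1,\qquad a'+\delta'<1 .
\end{equation}
If $m=0$, we choose any $a'$ with $\max(0,k-a)<a'<\min(1-a,\delta+k)$, so that \eqref{reg2} holds in this case too. The numbers $a+\delta$ and $a'+\delta'$ have sum greater than $1$, so both lie in $(0,1)$.

\smallskip
\emph{Step 1: convergence.} By Proposition \ref{orb}(3) we may take the spherical case. There $I$ is symmetric in $(\pi,\beta)$ and $(\sigma,\beta')$, so \eqref{receq} can be used to lower either rank. It does not change $a,a',\delta,\delta'$. Hence we may lower $m$ when $0<\re\beta'<1$, and $n$ when $0<\re\beta<1$.

If $m<n$ then $\delta>0$, and if $m=n$ we may assume $\delta>0$ by symmetry. As long as $n>m$ we have $0<\re\beta\le\delta<1$, and we lower $n$; this increases $\re\beta$. When $n=m$ we have $\re\beta'=1-\delta\in(0,1)$, and we lower $m$; this makes $\re\beta=\delta$. We end at $n=m=0$, where $I=1$. So $I$ is finite.

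\smallskip
\emph{Step 2: the case $m=n$.} In this step we write the two representations as $\pi\alpha$ and $\sigma\alpha'$, with $\pi,\sigma$ tempered, and put $\mu=\alpha\alpha'$. Both sides of \eqref{goal} are holomorphic in the unramified twists of $\alpha,\alpha',\beta$ on the convex region \eqref{reg2}. So we may assume $\re\mu>\frac12$, which defines a non-empty open subset.

Choose $x\in\W(\sigma,\psi)$ and $y\in\W(\tilde\sigma,\psi^{-1})$ with $B_e^\gamma(x,y)=1$, such that $x|_P$ has compact support modulo $N$. By (F1) there is $z\in\W(\tilde\pi,\psi)$ with
\begin{equation}\label{z}
z|_P=\mu\nu^{-1}\cdot x|_P .
\end{equation}
Choose also $x'\in\W(\pi,\psi^{-1})$, $y'\in\W(\tilde\pi,\psi)$ and $\Psi$ with $\int\Psi(u)D_u^\gamma(x',y')\,du=1$.

We first lift $I$ to the group. By \eqref{O1} and Lemma \ref{lin}(1), the measure $\Theta_\sigma(q)\,d^*q$ is the image of
\[
\la gx,y\ra\,\gamma\nu^{-1}(d(g,e))\,\nu^{\frac{n-1}2}(g)\,dg
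\]
under $g\mapsto q=f_g$. For fixed $g$, write $f=f_{g'}$ with
\[
g'=g+ue(1-g),\qquad r_0=1-ue,\qquad t=\det r_0=1-eu .
\]
Then $1-g'=r_0(1-g)$. With Lemma \ref{lin}(3) for the row $e(1-g)$, this gives
\[
f(1)=t\,q(1),\qquad df=|q(1)\,d(g,e)|\,du,\qquad R(f,q)=\epsilon_n\,q(1)\,d(g,e)\,d(g',u).
\]
The factors $d(g,e)$ cancel. So do the factors $q(1)$, because $\beta\beta'=\gamma\nu$. Thus
\[
I=\iint\la gx,y\ra\,\gamma(\epsilon_n)T_\pi^\gamma(g',u)\,\alpha'\nu^{\frac{n-1}2}(g)\,\alpha\nu^{-\frac{n+1}2}(g')\,\beta\nu^{-1}(t)\,dg\,du .
\]
Write $g'=rg$, where $r=r_0+uv$ and $v=eg^{-1}$. Insert \eqref{O3} for $x',y'$, which absorbs the factor $\gamma(\epsilon_n)$. We get
\begin{equation}\label{lift}
I=\iiint\la gx,y\ra\,\la ghx',r^{-1}hy'\ra\,\mu\nu^{-1}(g)\,\alpha\nu^{-\frac{n+1}2}(r)\,\Psi(h^{-1}u)\gamma^{-1}(h)\,\beta\nu^{-1}(t)\,dg\,dh\,du .
\end{equation}
Bound both matrix coefficients by $\Xi$ and read this computation backwards in the spherical case. By Step 1, \eqref{lift} converges absolutely. Put $g=g_v^{-1}p$, so that $dg=\nu^{-1}(g_v)\,dp\,dv$ by \eqref{meas}. We integrate in the order $p,v,h,u$.

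The matrix $r$ does not depend on $p$. By \eqref{schurP} and \eqref{equiv},
\[
\int_P\la gx,y\ra\la ghx',r^{-1}hy'\ra\,\mu\nu^{-1}(g)\,\nu^{-1}(g_v)\,dp=B_e^\mu(x,hx')\,B_v^{\mu^*}(y,r^{-1}hy'),
\]
and $B_e^\mu(x,hx')=\la hx',z\ra$ by \eqref{z}.

Next, $r=r_0(1-u_1v)$ with $u_1=-r_0^{-1}u$. Let $\kappa$ be the factor of (F4) for the models $\W(\tilde\sigma,\psi^{-1})$ and $\W(\tilde\pi,\psi)$. We have $\re(\mu^*\alpha)=1-a'<1$, so \eqref{beta1} applies. With \eqref{equiv} it gives
\[
\int_VB_v^{\mu^*}(y,r^{-1}hy')\,\alpha\nu^{-\frac{n+1}2}(r)\,dv=\zeta\,\frac{\Gamma(\pi\alpha)\,\kappa(\mu^*)}{\Gamma(\tilde\sigma\alpha'^{-1}\nu)}\ \alpha'^{-1}\nu^{-\frac{n-1}2}(t)\,D_u^\mu(r_0y,hy').
\]
Here $\zeta=\omega_\pi\omega_\sigma\mu^n(-1)$ comes from $D^\mu_{-u}=\zeta D^\mu_u$.

Since $\re\mu>\max(k,\frac12)$, formula \eqref{schurG} applies to the integral over $h$:
\[
\int_GD_u^\mu(r_0y,hy')\,\la hx',z\ra\,\Psi(h^{-1}u)\gamma^{-1}(h)\,dh=D_u^{\mu\gamma^{-1}}(z,r_0y).
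\]

The last integral is \eqref{beta2} for the quasi-characters $\mu\gamma^{-1}$ and $\beta\alpha'^{-1}$. Its three hypotheses are $a+a'>k$, $a'+\delta'<1$ and $a+\delta<1$. It gives
\[
\int_{V'}D_u^{\mu\gamma^{-1}}(z,(1-ue)y)\,\beta\alpha'^{-1}\nu^{-\frac{n+1}2}(t)\,du=\frac{\Gamma(\tilde\sigma\alpha'^{-1}\beta)}{\Gamma(\pi\alpha\beta\gamma^{-1})\,\kappa(\mu^*\gamma)}\,B_{-e}^{\mu^*\gamma}(z,y).
\]
By \eqref{equiv} and \eqref{z}, $B_{-e}^{\mu^*\gamma}(z,y)=\zeta\,\gamma(-1)^nB_e^\gamma(x,y)=\zeta\,\gamma(-1)^n$. Altogether,
\[
I=\gamma(-1)^n\,\frac{\Gamma(\pi\alpha)}{\Gamma(\pi\alpha\beta\gamma^{-1})}\cdot\frac{\Gamma(\tilde\sigma\alpha'^{-1}\beta)}{\Gamma(\tilde\sigma\alpha'^{-1}\nu)}\cdot\frac{\kappa(\mu^*)}{\kappa(\mu^*\gamma)} .
\]
By \eqref{refl}, the last two quotients are
\[
\beta(-1)^n\frac{\Gamma(\sigma\alpha')}{\Gamma(\sigma\alpha'\beta'\gamma^{-1})}\qquad\text{and}\qquad\gamma(\epsilon_n)\,\gamma(-1)^{n}\,\frac{\Gamma(\pi\times\sigma\mu\gamma^{-1})}{\Gamma(\pi\times\sigma\mu)} .
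\]
As $\Lambda_{n,n}(\beta)=\beta(-1)^n\gamma(\epsilon_n)$, this proves \eqref{goal} for $m=n$.

\smallskip
\emph{Step 3: the case $m<n$.} We use descending induction on $m$. The data $(\pi,\sigma\boxplus\nu^{a'};\beta\gamma,\beta'\gamma^{-1})$ have the same $a,a',\delta,\delta'$, so they satisfy \eqref{reg2}. Moreover $\re(\beta'\gamma^{-1})=1-\re\beta\in(0,1)$. So Proposition \ref{rec} applies to them, and the factor in \eqref{receq} is finite and non-zero. Since $\beta'\gamma^{-1}=\beta^*$, \eqref{refl} gives
\[
\Lambda_{n,m+1}(\beta\gamma)=\gamma(-1)^n\,\Gamma(\beta'\gamma^{-1})\,\Lambda_{n,m}(\beta).
\]
With the multiplicativity of gamma factors, this shows that the right side of \eqref{goal} also satisfies \eqref{receq}. Hence \eqref{goal} for $m+1$ implies \eqref{goal} for $m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corHK}]
Neither side changes under $(\pi,\sigma)\mapsto(\pi\nu^s,\sigma\nu^{-s})$, so we may assume $-\re\gamma<\re\pi<0$. Then $(\pi\gamma,\sigma;\nu,\gamma)$ satisfies \eqref{reg2}. Evaluate $I(\pi\gamma,\sigma;\nu,\gamma)$ once by \eqref{goal}, and once by applying \eqref{C1} to the integral over $f$. Comparison gives
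\[
\int\frac{\Theta_\pi(q)\Theta_\sigma(q)}{w_\gamma(q)}\,\gamma\nu^{-1}(q(1))\,d^*q=\Gamma(\gamma)^n\frac{\Gamma(\pi\times\sigma)}{\Gamma(\pi\times\sigma\gamma)},
\]
and \eqref{HK} follows from \eqref{JTheta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmJ}]
Part (1) was proved in Section \ref{s3}.

(2) Let $k=\re\gamma<k'<n^{-2}$, and twist $\pi$ so that $0<a=\re\pi<k$. We show that the left side of \eqref{C1} is continuous in $q\in M_n^*$. Let $d\lambda(f)=|\N f|^a\,\Theta_{\pi_0}^{|\gamma|}(f)\,d^*f$. Extend $|\cdot|$ to $\overline F$, and put $\|f\|=\prod\max(1,|t_i|)^n$, the product being over the roots of $f$. Since $|R(f,q)|\le{\rm const}\cdot\|f\|$ for fixed $q$, the spherical case of \eqref{C1} shows that $\|f\|^{-k}d\lambda$ is a finite measure.

Let $f^s$ have roots $st_i$, and let $U$ be a compact neighborhood of $1$ in $F^*$. The map $f\mapsto f^s$ multiplies $\lambda$ by a power of $|s|$, because $O^0_{sg}=O^0_g$. For $0<\eta<1$ and $t,z\in\overline F$ we have $\int_U|st-z|^{-\eta}ds\le{\rm const}\cdot\max(|t|,|z|)^{-\eta}$. Take $\eta=n^2k'$ and apply H\"older's inequality to the $n^2$ factors of the resultant. For $q$ in a compact subset of $M_n^*$ we get
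\[
\int_U|R(f^s,q)|^{-k'}ds\le{\rm const}\cdot\|f\|^{-k'} .
\]
Averaging over $U$, we see that the functions $\|f\|^k|R(f,q)|^{-k}$ are bounded in $L^{k'/k}(\|f\|^{-k}d\lambda)$. They are therefore uniformly integrable, and continuity follows from Vitali's theorem.

At $q=(X-1)^n$ we have $R(f,q)=(-1)^nf(1)^n$. Apply \eqref{goal} with $m=0$ and $\beta=\nu\gamma^{-n}$, and then \eqref{refl}. The left side of \eqref{C1} becomes
\[
\gamma\big((-1)^n\epsilon_n\big)\frac{\Gamma(\pi)}{\Gamma(\pi\gamma^*)}\prod_{j=1}^n\Gamma(\nu\gamma^{-j})=\frac{\Gamma(\pi)}{\Gamma(\pi\gamma^*)\,\Gamma(\gamma)^n\,c_n} .
\]
By \eqref{C1} and \eqref{JTheta}, the value of $J_\pi$ there is $1$.

(3) Choose $\rho\in C_c^\infty(P)$ with $\int\rho\,\gamma^{-1}dp=1$, and define $\Phi\in C_c^\infty(G)$ by
\[
\Phi(p^{-1}C_fp)=\rho(p)\,|f(0)|^{\frac{n-1}2}\varphi(f).
\]
Put $\check\Phi(g)=\Phi(g^{-1})$ and $\phi_\pi(g)=\tr(\pi(g)\pi(\check\Phi))$. By Harish-Chandra's Plancherel theorem, $\Phi=\int\phi_\pi\,d\pi$, and $|\phi_\pi|\le C(\pi)\,\Xi$ with $C$ integrable (see \cite{Wal} and \cite[Ch.~2]{BP}). Write $\pi(\check\Phi)=\sum\la\cdot,y_i\ra x_i$. For Archimedean $F$ the sum may be infinite, but it converges absolutely in the smooth topology, and the proof of \eqref{trace} applies unchanged. Integrate $\Phi(p^{-1}C_fp)$ against $\gamma^{-1}(p)\,dp$. By \eqref{O1} for $\gamma^*$ and \eqref{trace}, for almost all $f$,
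\[
|f(0)|^{\frac{n-1}2}\varphi(f)=\int T_\pi^{\gamma^*}(C_f,e)\int_G\Phi(g)\,T_\pi^\gamma(g^{-1},e)\,dg\,d\pi .
\]
Proposition \ref{orb}(1) gives $T_\pi^\gamma(g^{-1},e)=\gamma(\epsilon_n)T^\gamma_{\tilde\pi}(g,e)$. So by Lemma \ref{lin}(1) the inner integral is $\int\varphi\,\Theta_{\tilde\pi}\,d^*f$. The assertion now follows from \eqref{defJ} and \eqref{JTheta}.
\end{proof}

We close with two special cases. First let $F$ be non-Archimedean with residue field of order $q_F$, let $\psi$ have conductor $\mathcal O_F$, and let $\gamma=\nu^k$. Let $\pi$ and $\sigma$ be supercuspidal, with $\sigma$ not an unramified twist of $\tilde\pi$. The $L$-factors of the pair are then trivial. In the range of Corollary \ref{corHK} we obtain
\[
\int_{M_n}J_\pi(f)J_\sigma(f)\,|f(1)|^{k-1}\,d_\gamma f=c_n^2\,\Gamma(\nu^k)^n\,q_F^{-k\,\mathfrak f(\pi\times\sigma)},
\]
where $\mathfrak f(\pi\times\sigma)$ is the conductor exponent of the pair.

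Second, the right side of \eqref{br} makes sense when the real parts are unequal, and we may use it to define $\Theta$ for the non-tempered principal series $\sigma=\alpha\gamma^{m-1}\boxplus\dots\boxplus\alpha\gamma\boxplus\alpha$. Assume $m\re\gamma<1$. Lemma \ref{dixon} with $H=q$ gives
\[
\int_{M_{m-1}}\gamma\nu^{-1}(\epsilon_mR(q_1,q))\,dq_1=\frac{\Gamma(\gamma)^m}{\Gamma(\gamma^m)}\,w_\gamma(q).
\]
By induction $c_m\Theta_\sigma=\alpha(\N q)\,w_\gamma$, so the Jack function of $\sigma$ is $\alpha(\N q)$. This is the analog of $\lambda=0$ in \eqref{classical}. The proof of Proposition \ref{rec} with $n=0$ applies to this $\sigma$, and it is the recursion of Fu and Zhu. For $\re\alpha,\re\beta>0$ and $\re(\alpha\beta\gamma^{2m-2})<1$ it gives their formula
\[
\int_{M_m}\alpha(\N q)\,\beta\nu^{-1}(q(1))\,d_\gamma q=\prod_{j=0}^{m-1}\frac{\Gamma(\alpha\gamma^j)\Gamma(\beta\gamma^j)\Gamma(\gamma^{j+1})}{\Gamma(\alpha\beta\gamma^{m+j-1})\Gamma(\gamma)} .
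\]
The definition of the integral in \cite{FZ} carries an extra factor $\gamma(\epsilon_m)$, which should be omitted. The difference comes from a factor $\gamma(-1)^{n-1}$ that is missing from the evaluation of $T_{n,P}$ in \cite[\S3]{FZ}.

\end{document}
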